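# The Evolution of the Carter Constant About a Kerr Black Hole: from the abutment to all inclinations and eccentricities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The abutment is the set of near-polar Kerr orbits on which the Carter constant $Q$ is largest for given latus rectum $p$ and eccentricity $e$. There, $dQ/dt$ follows from $dp/dt$ and $de/dt$, a relation that has been checked to 2.5 post-Newtonian (PN) order and to order $e^2$. We extend it to every inclination $\iota$, with no expansion in $e$ or $1/p$. From the Teukolsky mode sums we show that, for $q\le5$, the term of order $a^q$ in the spin expansion of $dQ/dt$ is $\sin^2\iota$ times a polynomial of degree at most $q$ in $\cos\iota$. For any eccentric, inclined orbit, $dQ/dt$ is therefore fixed by the flux of $L_z$ alone at first order in spin, and by that flux and the abutment value at second order. Derivatives at the abutment supply the higher orders. For radiation to infinity the polynomial law fails at sixth order, through a term in $a^5|a|$. We obtain this term in the strong field; its PN expansion begins at 10.5PN order.

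## I. Introduction

In an extreme mass-ratio inspiral, a small body drifts through a sequence of Kerr geodesics labelled by the energy $E$, the axial angular momentum $L_z$, and the Carter constant $Q$. The rates $\dot E$ and $\dot L_z$ are balanced by fluxes at infinity and at the horizon. No such balance is available for $\dot Q$, which requires a mode sum of its own [3, 4]. Its weak-field expansion was begun by Ryan [5], carried to 2.5PN order by Ganz et al. [6] and to 4PN order by Sago and Fujita [7], and now stands at 6PN order and $O(e^{16})$ [8]. Expansions are also available for spherical orbits, to 12PN order [9], and for eccentric equatorial orbits [10].

Few independent relations constrain $\dot Q$. It follows from $\dot E$ and $\dot L_z$ if the orbit is spherical [11], and from spherical symmetry if the hole does not rotate [7, 13]. Gair and Glampedakis [12] imposed a regularity condition at polar orbits. Komorowski, Valluri, and Houde [1, 2] introduced the abutment, derived $\dot Q$ on it from $\dot p$ and $\dot e$, and recovered the result of [6] to order $e^2$. As far as we know, no corresponding relation has been given for an eccentric orbit of general inclination in the strong field of a rotating hole.

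We shall derive such relations, valid for $0\le e<1$ and $p>6+2e$. The main results are the inclination law (Theorem 1) and the formula for $\dot Q$ that follows from it (Theorem 2).

Several of our ideas have antecedents. Boyle, Kesden, and Nissanke [14] used symmetry to restrict the terms of a spin expansion. Hughes [13] tested inclined modes against Wigner functions at zero spin. Castillo et al. [9] observed polynomial dependence on inclination at each PN order for spherical orbits. The approximate 2PN formula of [12] already has the structure of our equation (24). Our contribution is to establish the inclination dependence without a PN expansion, to find where it fails, and to use it to determine $\dot Q$.

In section II we describe the abutment and a general orbit exactly. In section III we derive the inclination law. In section IV we apply it to $dQ/dt$ and $d\iota/dt$, and in section V we conclude.

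We set $G=c=M=1$ and write $a$ and $p$ for the quantities $\tilde S$ and $\tilde l$ of [1]. Constants of motion are per unit mass, and a dot denotes an adiabatic rate divided by the mass ratio. As in [1], $\sin\iota$ is the largest value of $\cos\theta$ on the orbit; $x=\cos\iota$ has the sign of $L_z$. We also use $\Lambda=\sqrt{Q+L_z^2}$ and the inclination variable $Y=L_z/\Lambda$ of [6, 7].

## II. Exact Formulae for the Abutment and for Inclined Orbits

### A. Review of Analytical Formulae

#### 1. Geodesics

Put $z=\cos\theta$, $\Delta=r^2-2r+a^2$, $X=L_z-aE$, $P=Er^2-aX$, and $\beta=a^2(1-E^2)$. A subscript $\lambda$ denotes a Mino-time derivative. The geodesic equations are

$$
\begin{aligned}
r_\lambda^2&=P^2-\Delta(r^2+Q+X^2), & z_\lambda^2&=(1-z^2)(Q-\beta z^2)-L_z^2z^2,\\
t_\lambda&=\frac{(r^2+a^2)P}{\Delta}+aL_z-a^2E(1-z^2), & \phi_\lambda&=\frac{aP}{\Delta}-aE+\frac{L_z}{1-z^2}.
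\end{aligned}\tag{1}
$$

The radial turning points are $p/(1\pm e)$. The polar turning point allows us to write

$$L_z=x\mathcal L,\qquad Q=(1-x^2)(\mathcal L^2+\beta),\qquad \mathcal L>0. \tag{2}$$

#### 2. The evolution equations

A mode $(\ell,m,k,n)$ has frequency $\omega=m\Omega_\phi+k\Omega_\theta+n\Omega_r$. The adiabatic rates are [4, 7]

$$\dot E=-\sum\omega W,\qquad \dot L_z=-\sum mW,\qquad W=\frac{|Z^\infty|^2+\alpha|Z^H|^2}{4\pi\omega^3}, \tag{3}$$

$$\dot Q=-2a^2E\langle z^2\rangle\dot E+2L_z\langle\cot^2\theta\rangle\dot L_z-2\Upsilon_\theta\sum kW. \tag{4}$$

Brackets denote Mino-time averages, and $\Upsilon_\theta$ is the polar Mino frequency. With $\mu=am$ and $K=(r^2+a^2)\omega-\mu$, the radial Teukolsky equation is

$$\mathsf TR\equiv\Delta^2\left(\frac{R'}{\Delta}\right)'+\left[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\bar\lambda\right]R=0. \tag{5}$$

Here $\bar\lambda=A+a^2\omega^2-2\mu\omega$, and $A$ is the eigenvalue of the spheroidal harmonic $S$ of spin weight $-2$. We include $e^{im\phi}$ in $S$.

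Let $R^{\rm in}$ and $R^{\rm up}$ be the usual solutions with unit transmission amplitudes, and let $\mathcal W=2i\omega B^{\rm inc}$ be their Wronskian. Then

$$Z^\infty=\mathcal N[R^{\rm in}]/\mathcal W,\qquad Z^H=\mathcal N[R^{\rm up}]/\mathcal W. \tag{6}$$

We use the following standard facts [7, 15].

* $\mathcal N[R]$ is the time average along the orbit of a linear, second-order differential expression in $e^{i\omega t}R\bar S$. Its coefficients are built covariantly from the four-velocity, the metric, and the Kinnersley tetrad.
* $\alpha/\omega^3$ is the product of $\omega-\mu/(2r_+)$, where $r_+$ is the horizon radius, and a function analytic in $(\omega,\mu,a^2,\bar\lambda)$ near the Schwarzschild values.
* $R^{\rm in}$ is analytic in these four parameters. For $\omega\neq0$ so is $R^{\rm up}$, and $\mathcal W\ne0$ at real nonzero frequency [16].

### B. The Abutment

The maximum $Q_X$ of $Q$ over inclination is the smaller root of [1]

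$$Z_9(Q)=p^5-p^3(p-3-e^2)Q+a^2(1-e^2)^2Q^2=0. \tag{7}$$

Because $\partial Q/\partial x=0$ there, the chain rule and equation (7) give the rate on the abutment:

$$\dot Q_X=\frac{p^2\left[5p^2-(4p-9-3e^2)Q_X\right]\dot p+2eQ_X\left[p^3-2a^2(1-e^2)Q_X\right]\dot e}{p^3(p-3-e^2)-2a^2(1-e^2)^2Q_X}. \tag{8}$$

This is the relation of [1], exact in $a$, $p$, and $e$. The disagreements found there at order $e^4$ come from the truncation of the input series. Equation (8) holds for any values of $(\dot E,\dot L_z,\dot Q)$, so it tests only their conversion to $\dot p$ and $\dot e$. The relations of section IV will constrain the rates themselves.

The position of the abutment also has a closed form. At the turning points $u=1/r=(1\pm e)/p$,

$$E^2-u^2X(X+2aE)+2u^3X^2=(1-2u+a^2u^2)(1+Qu^2).$$

A change of inclination with $dQ=0$ gives $(E-aXu^2)\,dE=u^2(L_z-2uX)\,dX$ at both values of $u$. The determinant of this pair must vanish, so

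$$ap^3E^2+p^2(p-3-e^2)EX+a(1-e^2)^2X^2=0.$$

The substitution $X=-aE\xi/p$ turns this into $Z_9(\xi)=0$, and the root that remains finite as $a\to0$ is $\xi=Q_X$. Together with the general formula for $E$ in [1], this yields

$$L_z=aE\left(1-\frac{Q_X}{p}\right),\qquad E^2=\frac{p^5-(1-e^2)p^4+(1-e^2)^2p\,(p-a^2)Q_X}{p^5-a^2(1-e^2)^2Q_X^2}. \tag{9}$$

These formulae replace the series for the inclination in [1]. They show that $x_X$ and $Y_X$ are $O(a)$.

### C. The Orbit as a Function of the Spin Vector

Let $\mathbf a$ be the spin vector and $\hat{\mathbf r}$ the unit vector with polar angles $(\theta,\phi)$. Choose an orthonormal frame with $\mathbf a=a(\sin\iota\,\mathbf e_2+x\,\mathbf e_3)$, and write

$$\hat{\mathbf r}=\mathcal R(\Psi\mathbf a)\,(\mathbf e_1\cos\chi+\mathbf e_2\sin\chi), \tag{10}$$

where $\mathcal R(\mathbf b)$ is the rotation about $\mathbf b$ through the angle $|\mathbf b|$. Then $z=\sin\iota\sin\chi$ and $\phi=a\Psi+\arg(\cos\chi+ix\sin\chi)$. A PN version of this factorisation is used in [9].

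The derivative of the argument is $x\chi_\lambda/(1-z^2)$. With $\sigma=\mathbf a\cdot\mathbf e_3=ax$ and $\zeta=\mathbf a\cdot\hat{\mathbf r}=a_1\cos\chi+a_2\sin\chi$, equations (1) and (2) become

$$
\begin{aligned}
\chi_\lambda^2&=\mathcal L^2+(1-E^2)(a^2-\zeta^2),\\
\Psi_\lambda&=\frac P\Delta-E-\frac{(1-E^2)\sigma}{\mathcal L+\chi_\lambda},\\
t_\lambda&=\frac{(r^2+a^2)P}{\Delta}+\sigma\mathcal L-E(a^2-\zeta^2).
\end{aligned}\tag{11}
$$

A rotation of $\mathbf e_1$ and $\mathbf e_2$ only shifts $\chi$. We may therefore hold the frame fixed and let $\mathbf a$ point in any direction.

The radial equation depends on $\mathbf a$ only through $\sigma$ and $a^2$, since

$$P=E(r^2+a^2)-\sigma\mathcal L,\qquad Q+X^2=\mathcal L^2+(1-E^2)(a^2-\sigma^2)-2E\sigma\mathcal L+a^2E^2.$$

At $a=0$, one turning-point condition and the divided difference of the two are linear in $E^2$ and $\mathcal L^2$, with determinant proportional to $p-3-e^2$. By the implicit function theorem, $E$ and $\mathcal L$ are analytic in $(\sigma,a^2)$.

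For $p>6+2e$, the relativistic anomaly and $\chi$ both increase at positive analytic rates. Let $q_r$ and $q_\chi$ be the corresponding angles that advance uniformly, at rates $\Upsilon_r$ and $\Upsilon_\theta$. Write $t=\Gamma\lambda+\delta t$ and $\Psi=\Upsilon_\Psi\lambda+\delta\Psi$. All these frequencies, and the periodic functions $r,\chi,\delta t,\delta\Psi$, are analytic in the three components of $\mathbf a$ near $\mathbf a=0$.

We now replace $k$ by $j=k+m\,\mathrm{sgn}\,x$. Since $\Upsilon_\phi=\Upsilon_\theta\,\mathrm{sgn}\,x+a\Upsilon_\Psi$,

$$\omega=\omega(\mathbf a,\mu)=\frac{j\Upsilon_\theta+n\Upsilon_r+\mu\Upsilon_\Psi}{\Gamma}. \tag{12}$$

Define $\dot J=-\sum jW$; this is the rate of the action $J_\theta+|L_z|$ [17]. From equation (11),

$$L_z\langle\cot^2\theta\rangle=\Upsilon_\theta\,\mathrm{sgn}\,x-x\beta\left\langle(\mathcal L+\chi_\lambda)^{-1}\right\rangle-L_z .$$

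Equation (4) then takes the exact form

$$\Lambda\dot\Lambda=\tfrac12\dot Q+L_z\dot L_z=\Upsilon_\theta\dot J-(1-E^2)\,\sigma\left\langle(\mathcal L+\chi_\lambda)^{-1}\right\rangle a\dot L_z-E\langle\zeta^2\rangle\dot E. \tag{13}$$

Equatorial orbits excite only $k=0$, so

$$\dot Q=0,\qquad \dot J=\dot\Lambda=\pm\dot L_z\qquad\text{at }x=\pm1. \tag{14}$$

## III. The Dependence of the Evolution Equations on Inclination

### A. Introduction

We call the $2\ell+1$ modes with given $(\ell,j,n)$ a *multiplet*. At $a=0$ they share the frequency $\omega_0=j\Omega_\theta+n\Omega_r$.

We call a function *regular* if it is analytic in $(ax,a^2)$ near the origin. Its coefficient of $a^q$ is then a polynomial in $x$ of degree at most $q$, with the parity of $q$. An analytic function of $\mathbf a$ that is invariant under rotations about $\mathbf e_3$ is regular, since it is a power series in $a_3$ and $a_1^2+a_2^2$. In particular, $\Lambda$, $\Upsilon_\theta$, and the averages in equation (13) are regular.

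The difficulty is that $m$ and the spheroidal harmonics refer to the direction of $\mathbf a$, which is undefined at $\mathbf a=0$. Single modes need not be regular. We shall show that the sum over a multiplet is.

Our results hold for each multiplet, separately at infinity and at the horizon, and hence for any finite sum of multiplets. Each coefficient of a PN and eccentricity expansion involves only finitely many modes [7]. For the infinite sum, our statements are to be read term by term in $a$; we do not prove that this expansion commutes with the sum.

### B. The Amplitudes

Let $\nabla$ be the gradient on the unit sphere, and put $\mathbf m=\mathbf e_\theta+i\mathbf e_\phi$ and $\Sigma=r^2+\zeta^2$. The Kinnersley tetrad consists of $\mathsf k_+/\Delta$, $\mathsf k_-/(2\Sigma)$, $\mathsf m$, and $\bar{\mathsf m}$, where

$$\mathsf k_\pm=(r^2+a^2)\partial_t\pm\Delta\partial_r+(\mathbf a\times\hat{\mathbf r})\cdot\nabla,\qquad \mathsf m=\frac{\mathbf m\cdot\nabla-i(\mathbf a\cdot\mathbf m)\partial_t}{\sqrt2\,(r+i\zeta)}.$$

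A change in the phase of $\mathbf m$ is compensated by the spin weight of $S$, so we may use any dyad on the sphere. The tetrad and the metric are then analytic in $\mathbf a$.

Time translations and rotations about $\mathbf a$ preserve these structures. Using them to undo the rotation in equation (10) produces the factor $e^{i(\omega t-\mu\Psi)}$. With equation (12), we obtain

$$\mathcal N[R]=\frac1\Gamma\oint\frac{dq_r\,dq_\chi}{4\pi^2}\,e^{i(jq_\chi+nq_r+\omega\,\delta t-\mu\,\delta\Psi)}\,\mathcal E[R\bar S]. \tag{15}$$

The differential expression $\mathcal E$ is evaluated on the fixed circle $\mathbf e_1\cos\chi+\mathbf e_2\sin\chi$, and its coefficients are analytic in $\mathbf a$ and $\omega$. We use equation (15) to define $\mathcal N$ for independent values of $(\mathbf a,\mu,A)$ and any smooth $S$.

Let $\hat{\mathbf L}$ generate rotations of functions of spin weight $-2$, and let $V_\ell$ be the eigenspace on which $\hat{\mathbf L}^2=\ell(\ell+1)$. The spheroidal operator is

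$$\mathcal A(\mathbf c)=\hat{\mathbf L}^2-2-4\,\mathbf c\cdot\hat{\mathbf r}-(\mathbf c\cdot\hat{\mathbf r})^2,\qquad \mathbf c=\omega\mathbf a.$$

It is a bounded analytic perturbation of an operator with the isolated eigenvalue $A_0=\ell(\ell+1)-2$. The spectral projector $\Pi(\mathbf c)$ onto the eigenvalues near $A_0$ is therefore analytic in $\mathbf c$. So is the standard intertwining map [18]

$$U(\mathbf c)=\Pi(\mathbf c)\left[\Pi(0)\Pi(\mathbf c)\big|_{V_\ell}\right]^{-1/2},$$

which carries $V_\ell$ isometrically onto the range of $\Pi(\mathbf c)$ for real $\mathbf c$. By elliptic regularity, $U$ is also analytic as a map into twice differentiable functions.

Let $v_m$ be an orthonormal basis of $V_\ell$ with

$$\mathsf Mv_m=am\,v_m,\qquad \mathsf M=\mathbf a\cdot\hat{\mathbf L}.$$

The map $U$ commutes with rotations about $\mathbf a$, and each $m$ occurs once in its range. Hence $U(\omega\mathbf a)v_m$ is the normalised spheroidal harmonic. Moreover, $v_m$ is an eigenvector of the analytic matrix $\mathsf A=U^{-1}\mathcal AU$, with the spheroidal eigenvalue.

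### C. The Sum over a Multiplet

#### 1. Nonzero limiting frequency

Suppose that $\omega_0\neq0$. We eliminate the dependence on $m$ in two steps.

First, expand $\mathsf A\big(\omega(\mathbf a,\mu)\,\mathbf a\big)$ in powers of $\mu$, and replace $\mu^i$ by $\mathsf M^i$, placed on the right. Since $\mathsf M=O(a)$, the series converges to a matrix $\mathsf B(\mathbf a)$ that is analytic in $\mathbf a$. It satisfies $\mathsf B(0)=A_0$ and $\mathsf Bv_m=A_mv_m$, where $A_m$ is the spheroidal eigenvalue at the frequency $\omega(\mathbf a,am)$.

Second, put $S=U(\omega\mathbf a)v$ in equations (6) and (15). The conjugate amplitude $\bar Z$ is a linear form in $v\in V_\ell$, analytic in $(\mathbf a,\mu,A)$. Expand it in $\mu$ and $A-A_0$, and replace these by $\mathsf M$ and $\mathsf B-A_0$, again on the right. The result is an analytic row vector $\mathsf Z(\mathbf a)$ with $\bar Z_m=\mathsf Zv_m$.

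The same substitution turns the weight $1/(4\pi\omega^3)$, or $\alpha/(4\pi\omega^3)$, into an analytic matrix $\mathsf w(\mathbf a)$ that is diagonal in the basis $v_m$. For any $f(\mathbf a,\mu)$ analytic at the origin, completeness of this basis gives

$$\sum_{m=-\ell}^{\ell}f(\mathbf a,am)\,W_m=\mathsf Z\,f(\mathbf a,\mathsf M)\,\mathsf w\,\mathsf Z^\dagger. \tag{16}$$

The right side is analytic in $\mathbf a$. For $f=1$, $\mu$, or $\omega$, the left side depends only on $a$ and $x$, since the mode powers do not depend on the initial phases. Thus $\sum W_m$, $\sum amW_m$, and $\sum\omega W_m$ are regular.

#### 2. Zero limiting frequency

If $\omega_0=0$, then $\omega=O(a)$. This occurs for $j=n=0$ on every orbit, and for other multiplets when $\Omega_r/\Omega_\theta$ is rational at $a=0$.

At infinity, $\mathcal N[R^{\rm in}]$ remains analytic, and only $B^{\rm inc}$ needs attention. Its known low-frequency expansion [15, 19, 20], specialised to $\omega=O(a)$, is

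$$|B^{\rm inc}|^{-2}=b_\ell\,\omega^{2\ell+6}\left[1+2\pi|\omega|+O(a^2\ln a)\right],$$

with $b_\ell$ a positive constant. Therefore

$$W^\infty_m=\frac{b_\ell}{16\pi}\,\omega^{2\ell+1}\left[1+2\pi|\omega|+O(a^2\ln a)\right]|\mathcal N_m|^2. \tag{17}$$

Equation (16) applies to the first term, and the remainder is $O(a^{2\ell+2})$, which is at most $O(a^6)$.

At the horizon, $Z^H$ is unchanged by a rescaling of $R^{\rm up}$. Appendix A shows that a multiple of $R^{\rm up}$ differs by $O(|\omega|^{9/2})$ from a solution analytic in $(\omega,\mu,a^2,\bar\lambda)$, whose Wronskian with $R^{\rm in}$ does not vanish. Equation (16) applies to that solution. Since $\alpha/\omega^3=O(a)$, the error in each $W_m^H$ is $O(a^{11/2})$.

### D. The Inclination Law

**Theorem 1.** *Fix $0\le e<1$ and $p>6+2e$.*

*(i) Up to errors $O(a^{11/2})$, uniform in inclination, the rates $\dot E$, $\dot J$, $\dot\Lambda$, $\dot p$, and $d(e^2)/dt$ are regular, and*

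$$\dot L_z=xF_1+aF_2,\qquad \dot Q=(1-x^2)F_3, \tag{18}$$

*with $F_1$, $F_2$, and $F_3$ regular.*

*(ii) If $\Omega_r/\Omega_\theta$ is irrational at $a=0$, then $\dot J$ is regular with no error term.*

*The same statements hold with $Y$ in place of $x$.*

*Proof.* Section III C gives the claim for $\dot E$ and $\dot J$. It also shows that $a\dot L_z$ is regular up to $O(a^{13/2})$. This function vanishes at $a=0$, so it equals $\sigma F_1+a^2F_2$ to that accuracy, which gives the form of $\dot L_z$.

Equation (13) now gives the claim for $\dot\Lambda$. Outside the separatrix, $p$ and $e^2$ are analytic functions of $(E,\Lambda,aL_z,a^2)$, so their rates are regular as well.

In $\dot Q=2\Lambda\dot\Lambda-2x\mathcal L\dot L_z$, the coefficient of $a^q$, for $q\le5$, is a polynomial of degree at most $q+2$ with the parity of $q$. It vanishes at $x=\pm1$ by equation (14), and so has the factor $1-x^2$.

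In case (ii), $\omega_0=0$ only for $j=n=0$, and those multiplets do not contribute to $\dot J$. Finally, $Y=x\mathcal L/\Lambda$, where $\mathcal L/\Lambda=1+O(a^2)$ is regular. Thus $(aY,a^2)$ and $(ax,a^2)$ are analytic functions of each other. ∎

One consequence is immediate. The terms linear in spin of $\dot E$, $\dot\Lambda$, $\dot p$, and $\dot e$ are $\cos\iota$ times their prograde equatorial values. Equatorial results such as those of [10] therefore give these terms at all inclinations, to whatever PN order they have been computed.

## IV. The Treatment of $dQ/dt$ and $d\iota/dt$ at All Inclinations

### A. The $dQ/dt$ Evolution Equation

At fixed $(a,p,e)$, let $F_\pm$ be the values of $\dot L_z$ on the prograde and retrograde equatorial orbits. Define

$$\mathcal D(Y)=\Lambda(Y)\left[(1+Y)F_+-(1-Y)F_--2Y\dot L_z(Y)\right]. \tag{19}$$

The only radiative quantity in $\mathcal D$ is the flux of $L_z$.

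**Theorem 2.** *For every $0\le e<1$, $p>6+2e$, and $-1\le Y\le1$,*

$$\dot Q=\mathcal D(Y)+O(a^2), \tag{20}$$

$$\boxed{\;\dot Q=\mathcal D(Y)+(1-Y^2)\left[\dot Q_X-\mathcal D(Y_X)\right]+O(a^3),\;} \tag{21}$$

*where $\dot Q_X$ is given by equation (8) and $Y_X$ by equation (9).*

*Suppose also that $\Omega_r/\Omega_\theta$ is irrational at $a=0$, and let $N\geq2$. Let $H_N(x)$ be the polynomial of degree at most $N$ that takes the values $\pm F_\pm$ at $x=\pm1$, and matches $\dot J$ and its first $N-2$ derivatives at $x_X$. Then $\dot J=H_N+O(a^{N+1})$. Equation (13) consequently gives $\dot Q$ at every inclination through order $a^N$.*

*Proof.* We have exactly $\dot Q=2\Lambda(\dot\Lambda-Y\dot L_z)$. By equation (14), the linear interpolant of $\dot\Lambda$ between $Y=-1$ and $Y=1$ is $\frac12[(1+Y)F_+-(1-Y)F_-]$. Hence $(\dot Q-\mathcal D)/(2\Lambda)$ is the error of that interpolant.

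By Theorem 1, $\dot\Lambda$ is linear in $Y$ through order $a$, and quadratic at order $a^2$. The error is therefore $a^2C(p,e)(1-Y^2)+O(a^3)$ for some function $C$. This proves equation (20). Evaluating the error at $Y_X$ determines $C$. Since $Y_X=O(a)$ and $\Lambda(Y)/\Lambda(Y_X)=1+O(a)$, equation (21) follows.

For the last statement, Theorem 1(ii) makes $\dot J$ a polynomial of degree at most $N$ in $x$, plus a remainder that is $O(a^{N+1})$ together with its $x$ derivatives. Hermite interpolation reproduces the polynomial exactly. It is uniformly bounded on the remainder, because the nodes $-1$, $x_X$, and $1$ stay apart. ∎

Near the abutment, $(p,e,L_z)$ are coordinates on the space of orbits. The data needed for $H_N$ can thus be obtained from $\dot p$, $\dot e$, and $\dot L_z$ there.

Theorem 1 does not allow the abutment value to be omitted from equation (21). A term $a^2C(p,e)(1-Y^2)$ can be added to $\dot\Lambda$, at fixed $\dot E$ and $\dot L_z$, without violating either that theorem or equation (14).

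### B. Comparison with Published Evolution Equations

Put $v=p^{-1/2}$ and write, through second order in spin,

$$\dot L_z=-\tfrac{32}5v^7(1-e^2)^{3/2}\left[c_{01}Y+a(c_{10}+c_{12}Y^2)+a^2(c_{21}Y+c_{23}Y^3)\right], \tag{22}$$

$$\dot Q=-\tfrac{64}5v^6(1-e^2)^{3/2}(1-Y^2)\,\mathcal Q. \tag{23}$$

Equation (21) becomes

$$\mathcal Q=v\Lambda\left[c_{01}+a\,c_{12}Y+a^2(c_{23}Y^2+\gamma)\right]+O(a^3), \tag{24}$$

where the single function $\gamma(p,e)$ comes from the abutment.

With $\kappa=3+e^2$, the turning-point conditions give

$$v\Lambda=1+\tfrac12\kappa v^2-aY\kappa v^3+\left[\tfrac38\kappa^2+a^2Y^2(1+e^2)\right]v^4-\tfrac12aY\kappa(5+3e^2)v^5+O(v^6).$$

For the flux to infinity [7],

$$c_{01}=1+\tfrac78e^2-\left(\tfrac{1247}{336}+\tfrac{425}{336}e^2+\dots\right)v^2+\pi\left(4+\tfrac{97}8e^2+\tfrac{49}{32}e^4+\dots\right)v^3+\dots,$$

while the horizon part of $c_{01}$ begins at $v^8$.

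Table I lists the result of inserting the published $\dot L_z$ in equation (24). Every entry in the last column agrees with the value of $\dot Q$ computed directly in [7].

**Table I.** Coefficients of $\mathcal Q$ obtained from the flux of $L_z$. The first four rows refer to infinity and are truncated at the power of $e$ shown. The last two refer to the horizon.

| Term in $\mathcal Q$ | Input from $c_{12}$ or $c_{23}$ | Result of equation (24) |
|---|---|---|
| $aYv^3$ | $-\frac{61}8-\frac{91}4e^2$ | $-\frac{85}8-\frac{211}8e^2$ |
| $a^2Y^2v^4$ | $\frac{45}8+\frac{37}2e^2$ | $\frac{53}8+\frac{163}8e^2$ |
| $aYv^5$ | $\frac{4301}{224}+\frac{18419}{448}e^2$ | $\frac{2553}{224}-\frac{553}{192}e^2$ |
| $\pi aYv^6$ | $-\frac{145}4-\frac{877}4e^2-\frac{22403}{128}e^4$ | $-\frac{193}4-\frac{2077}8e^2-\frac{24543}{128}e^4$ |
| $aYv^5$ | $-\frac18-\frac38e^2-\frac3{64}e^4$ | $-\frac18-\frac38e^2-\frac3{64}e^4$ |
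| $aYv^7$ | $\frac14+\frac54e^2+\frac{15}{32}e^4$ | $\frac1{16}+\frac58e^2+\frac{27}{128}e^4-\frac3{128}e^6$ |

The first three rows are the coefficients $d_2$, $d_5$, and $d_6$ of [1], up to sign convention. They could not be tested there, because $Y_X=O(av^3)$ moves them beyond 2.5PN order.

Reference [1] also noted that the approximate formula of [12] disagrees with [6] in one 2PN coefficient, $342/96$ against $329/96$ at $e=0$. This is the leading coefficient of $-\gamma$, the one function in equation (24) that is not supplied by $\dot L_z$.

### C. The Calculation of $d\iota/dt$ at Leading Order in Spin

In [1], the listing rate was described by an ansatz whose constants were matched to the known answer. Theorem 1 determines it directly.

To first order, $\dot L_z=G_0Y+a(G_1+G_2Y^2)$, with coefficients depending on $p$ and $e$. Theorem 1 and equation (14) then require $\dot\Lambda=G_0+a(G_1+G_2)Y$. It follows that $\Lambda\dot Y=\dot L_z-Y\dot\Lambda=aG_1(1-Y^2)$, or

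$$\frac{d\iota}{dt}=-\frac{\sin\iota}{\Lambda}\,\dot L_z\Big|_{\rm polar}+O(a^2). \tag{25}$$

At this order, the flux of $L_z$ from one polar orbit fixes the listing of all orbits with the same $p$ and $e$, at any field strength.

As a check, the flux to infinity has [7]

$$c_{10}=\left(\tfrac{61}{24}+\tfrac{63}8e^2+\tfrac{95}{64}e^4\right)v^3-\left(\tfrac{2633}{224}+\tfrac{66139}{1344}e^2+\dots\right)v^5+\dots$$

Equation (25) gives

$$\frac{d\iota}{dt}=\frac{244}{15}av^{11}(1-e^2)^{3/2}\sin\iota\left[1+\tfrac{189}{61}e^2+\tfrac{285}{488}e^4-\left(\tfrac{10461}{1708}+\tfrac{83723}{3416}e^2+\dots\right)v^2+\dots\right],$$

in agreement with [5, 6] and with no adjustable constant.

### D. The Sixth Order in Spin

Take $\Omega_r/\Omega_\theta$ irrational at $a=0$, and consider the radiation to infinity. By equation (17), the only contribution at order $a^6$ to which equation (16) does not apply is the $2\pi|\omega|$ term of the multiplet $(\ell,j,n)=(2,0,0)$.

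This multiplet is the radiation of the orbit-averaged mass distribution as its plane precesses. At $a=0$, equation (11) gives $d\Psi/dt=2/r^3$. The frequencies are therefore $m\Omega_N$, with $\Omega_N=a\langle2/r^3\rangle_t$ at leading order, where $\langle\cdot\rangle_t$ is the time average on the Schwarzschild orbit.

Appendix B shows that the term in question is

$$\delta W_m=\frac{\pi}{15}\,\mathcal I^2\,\omega^5|\omega|\,|d^2_{m0}(\iota)|^2,\qquad \mathcal I=\left\langle\frac{r^2E^2+r^2(u^r)^2+\Lambda^2(1-2/r^2)}{u^t}\right\rangle_t, \tag{26}$$

where $u^\mu$ is the four-velocity. The Wigner functions satisfy $|d^2_{\pm1,0}|^2=\frac32x^2(1-x^2)$ and $|d^2_{\pm2,0}|^2=\frac38(1-x^2)^2$. Summing $-m\,\delta W_m$ gives

$$\delta\dot L_z=-\frac\pi5\,\mathcal I^2\,\Omega_N^5|\Omega_N|\,(1-x^2)(32-31x^2).$$

This multiplet does not contribute to $\dot J$. By equation (13), $\delta\dot Q=-2L_z\,\delta\dot L_z$ at this order, so

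$$\delta\dot Q=\frac{2\pi}5\,\Lambda\,\mathcal I^2\left\langle\frac2{r^3}\right\rangle_t^{6}a^5|a|\;x(1-x^2)(32-31x^2). \tag{27}$$

A regular term of order $a^6$ is even in $x$, whereas this one is odd and nonzero. Equation (27) is therefore the whole odd part of the sixth-order term. The restriction to fifth order in Theorem 1(i) is sharp for the radiation to infinity. When continued to negative spin, that part of $\dot Q$ is not analytic at $a=0$.

In the weak field, $\mathcal I\to p^2(1+\frac32e^2)/(1-e^2)^2$ and $\langle2/r^3\rangle_t\to2(1-e^2)^{3/2}/p^3$. Hence

$$\delta\dot Q\to\frac{32\pi}5\,\frac{(2+3e^2)^2(1-e^2)^5}{p^{27/2}}\,a^5|a|\;x(1-x^2)(32-31x^2). \tag{28}$$

This term is of relative 10.5PN order and is exact in $e$ and $\iota$. Its $e=0$ counterpart in $\dot L_z$ lies within the range of the series of [9], but we have not made that comparison.

## V. Conclusions

The abutment relation of [1] holds exactly, but by itself it is a kinematic identity at one inclination. Combined with the inclination law, it determines $dQ/dt$ for every inclination and eccentricity.

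At first order in spin the flux of $L_z$ suffices, both for $dQ/dt$ and for the listing rate. At second order the abutment supplies the one missing function. At higher orders, away from rational frequency ratios, derivatives at the abutment supply the rest. These relations involve no PN expansion, so they can test strong-field calculations as well as PN series of any order. We have also found the first term that violates the polynomial law for radiation to infinity.

Three questions remain open here. We have not proved that the spin expansion commutes with the infinite sum over multiplets. We have not estimated its error at large spin, nor treated the prograde orbits with $p\le6+2e$, which have no stable Schwarzschild limit. Finally, the horizon contribution of the zero-frequency multiplets at order $a^6$ has not been calculated.

## Appendix A: The Outgoing Solution at Low Frequency

Treat $(\omega,\mu,a^2,\bar\lambda)$ as independent parameters near $(0,0,0,A_0)$. Write equation (5) as $\mathsf T=\mathsf T_0+\omega T_1+\omega^2T_2$, where $T_1=O(r)$ and $T_2=O(r^2)$.

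**An analytic approximation.** The operator $\mathsf T_0$ has a regular singular point at infinity, with exponents $1-\nu$ and $\nu+2$, where $|\nu-\ell|<1/4$. Let $R_0\sim r^{1-\nu}$ be its decaying solution. Let $R_+$ be a second solution, with $\Delta^{-1}(R_0R_+'-R_0'R_+)=1$. Both can be taken analytic in the parameters.

Fix a large $r_0$. For $q=1,\dots,4$, put $f_q=-T_1R_{q-1}-T_2R_{q-2}$, with $R_{-1}=0$, and

$$R_q=-R_0\int_{r_0}^r\frac{R_+f_q}{\Delta^2}\,dr-R_+\int_r^\infty\frac{R_0f_q}{\Delta^2}\,dr .$$

Then $\mathsf T_0R_q=f_q$. By induction $R_q=O(r^{1-\nu+q})$, and the second integral converges because $q<2\nu+1$. The sum $\tilde R=\sum_{q=0}^4\omega^qR_q$ is analytic in the parameters. On $r_0\le r\le r_1=\delta/|\omega|$, with $\delta$ small and fixed,

$$|\tilde R|+|r\tilde R'|=O(r^{5/4-\ell}),\qquad \mathsf T\tilde R=O(|\omega|^5r^{25/4-\ell}).$$

**A bound on the exact solution.** The function $y=r(R^{\rm up})'/R^{\rm up}$ obeys

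$$ry'=-(y-1+\ell)(y-\ell-2)+(1+|y|)\,O\!\left(r^{-1}+|\omega|r+|\bar\lambda-A_0|\right).$$

In the variable $\omega r$, equation (5) and its outgoing condition tend continuously to their flat-space forms as the parameters tend to $(0,0,0,A_0)$. The flat outgoing solution behaves as $(\omega r)^{1-\ell}$ at small argument. Hence $|y-1+\ell|<1/4$ at $r_1$, once $\delta$ and the parameter neighbourhood are small enough.

On the boundary of this disc, the equation for $y$ points into the disc as $r$ decreases. The inequality therefore persists down to $r_0$. The solution $h=R^{\rm up}/R^{\rm up}(r_0)$ accordingly satisfies $|h|+|rh'|=O(r^{5/4-\ell})$.

**Comparison.** Put $w=\Delta^{-1}(h\tilde R'-h'\tilde R)$, so that $w'=\Delta^{-2}h\,\mathsf T\tilde R$. For $\ell\geq2$,

$$w(r_0)=O\!\left(r_1^{-2\ell-1/2}\right)+O\!\left(|\omega|^5\int_{r_0}^{r_1}r^{7/2-2\ell}\,dr\right)=O(|\omega|^{9/2}).$$

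Let $R_*$ be the exact solution with $R_*(r_0)=1$ and $R_*'(r_0)=\tilde R'(r_0)/\tilde R(r_0)$. It is analytic in the parameters. On any fixed radial interval outside the horizon, $h-R_*=O(|\omega|^{9/2})$, together with its radial derivatives.

At $a=\omega=0$, the solution $R_*$ decays as $r^{1-\ell}$, while $R^{\rm in}$ is a polynomial of degree $\ell+2$. Their Wronskian is therefore nonzero, as required in section III C.

## Appendix B: The Quadrupole Moment of the Averaged Orbit

We evaluate $\mathcal N$ for $(\ell,j,n)=(2,0,0)$ at $a=\omega=0$, where $R^{\rm in}=\Delta^2$. Take the polar axis along $\mathbf e_3$. The average over $\chi$ retains only the axisymmetric harmonic, $S\propto\sin^2\theta$, whose coefficient in $v_m$ has modulus $|d^2_{m0}(\iota)|$.

In the point-particle source of [15], the $T_{n\bar m}$ term then vanishes on the orbital plane. Apart from a common constant, the $T_{nn}$ and $T_{\bar m\bar m}$ terms are, respectively,

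$$\frac{r^2(E+u^r)^2}{u^t},\qquad \frac{\Lambda^2}{4r^4u^t}\left(r^2R''-2rR'\right)=\frac{\Lambda^2(1-2/r^2)}{u^t}.$$

The part odd in $u^r$ averages to zero. Thus $|\mathcal N_m|$ is proportional to $\mathcal I\,|d^2_{m0}|$, with $\mathcal I$ as in equation (26) and a constant that does not depend on the orbit.

We fix the constant in the weak field, where $\mathcal I\to\langle r^2\rangle_t$. The averaged orbit then has the trace-free quadrupole moment $I_{ik}=-\frac12\mathcal I\,(e_{3i}e_{3k}-\frac13\delta_{ik})$, for which $I_{ik}I_{ik}=\mathcal I^2/6$. The quadrupole formula, applied as for a precessing symmetric body [21], gives

$$\omega W_m=\tfrac1{30}\,\mathcal I^2\omega^6|d^2_{m0}|^2 .$$

Multiplying $W_m$ by the factor $2\pi|\omega|$ of equation (17) gives equation (26).
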